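# A maximum principle for products, and a short proof of Hölder regularity for ultraparabolic equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Wang and Zhang that weak solutions of Kolmogorov equations with measurable coefficients are Hölder continuous. The proof covers non-homogeneous operators of any step and drifts in the critical space $L^{Q+2}$. It rests on one lemma: the product of a subsolution of the rough equation and a subsolution of the constant-coefficient equation obeys a maximum principle, provided the pointwise minimum of their logarithmic gradients has small norm. One choice of the two factors gives local boundedness. Another gives decay of oscillation. No Poincaré inequality, intermediate value lemma, or iteration over nested cutoffs is used.

## 1. Introduction

### The theorem

Split $\mathbb R^N=\mathbb R^{m_0}\times\dots\times\mathbb R^{m_d}$ and put
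$$Q=\sum_{j=0}^d(2j+1)m_j,\qquad n=Q+2.$$
The operators $D$, $\operatorname{div}$ and $\Delta$ act on the first $m_0$ variables, and $\nabla$ is the full gradient in $x$. Let
$$T=\partial_t+Mx\cdot\nabla,\qquad \mathcal Lu=Tu-\operatorname{div}(ADu),\qquad \mathcal K=T-\Delta .$$
On an open set $\Omega\subset\mathbb R^{N+1}$ we consider
$$\mathcal Lu=b\cdot Du+cu+f \tag{1}$$
under the following hypotheses.

- **(H1)** $A(x,t)$ is a measurable $m_0\times m_0$ matrix with $A\xi\cdot\xi\ge\lambda^{-1}|\xi|^2$ and $|A\xi|\le\lambda|\xi|$.
- **(H2)** $M$ is a constant matrix with blocks $M_{ij}$, $0\le i,j\le d$. The blocks with $i>j+1$ vanish, and each $M_{j+1,j}$ is surjective.
- **(H3)** $b\in L^n(\Omega)$, and $c,f\in L^q(\Omega)$ for some $q>n/2$.

Since the result is local, we may take $q<\infty$. Let $W(\Omega)$ be the space of $u$ with $u,Du,Tu\in L^2_{\rm loc}(\Omega)$. A *weak solution* is a function $u\in W(\Omega)$, with $cu\in L^1_{\rm loc}$, that satisfies (1) in distributions.

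**Theorem.** *Assume* (H1)–(H3). *There is $\alpha\in(0,1)$, depending only on $\lambda$, $q$ and the block matrix $M$, such that every weak solution of* (1) *has a representative in $C^\alpha_{\rm loc}(\Omega)$. For open sets $\Omega'\Subset\Omega''\Subset\Omega$,*
$$\|u\|_{C^\alpha(\Omega')}\le C\big(\|u\|_{L^2(\Omega'')}+\|f\|_{L^q(\Omega'')}\big),$$
*where $C$ depends only on $\lambda,q,M,b,c,\Omega',\Omega''$.*

This contains Theorem 1.1 of Wang and Zhang [18], with their notion of solution. In their notation $M=-B^{\mathsf T}$ and $T=-Y$, and the lower-order terms have the opposite sign. We do not need their assumption that $A$ is symmetric.

### Previous proofs

Local boundedness is due to Pascucci and Polidoro [14] and, for general $M$, to Cinti, Pascucci and Polidoro [4]. Wang and Zhang [17, 18] obtained Hölder continuity by Kruzhkov's method. They combine Moser iteration, a logarithmic transform, propagation of level sets in time, and a weak Poincaré inequality with a corrector. For the kinetic equation, Golse, Imbert, Mouhot and Vasseur [9] gave a proof by De Giorgi's method.

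The simplest later proofs that I know are of three kinds.

- **Weak Poincaré inequality.** Guerand and Imbert [10] streamlined Kruzhkov's route in the kinetic case. Anceschi and Rebucci [2] extended it to dilation-invariant operators, with a subcritical drift or a sign condition on $\operatorname{div}b$.
- **Trajectories.** Guerand and Mouhot [11] derived a Poincaré inequality and an intermediate value lemma by integrating along curves. The method was simplified and extended to dilation-invariant operators of higher step in [1, 6]; see also the notes [3]. Dietert and Niebel [7] have also carried out Nash's approach for the kinetic equation.
- **Duality.** Dietert and Hirsch [5] treat general Hörmander operators, with exponents arbitrarily close to the critical ones in the Kolmogorov case. They first prove an $L^1$–$L^\infty$ estimate by iteration on nested cylinders. They then combine it with a logarithmic transform, slowly varying cutoffs and a smooth dual problem. Their proof already avoids Poincaré inequalities and is the closest to ours.

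These works also obtain Harnack-type inequalities and allow larger classes of solutions. We do not pursue those extensions.

### What is new

The De Giorgi and Moser type proofs above have two separate mechanisms. One carries information forward in time in an integral sense. The other, a local estimate proved by iteration, makes that information pointwise.

We replace both by one global maximum principle, Lemma 2, which compares a rough solution pointwise with a smooth barrier. The observation behind it is algebraic. The flux of a product $v=\eta U$ can be written in two ways:
$$\eta\,ADU+UD\eta\;=\;A\,Dv+(I-A)\,UD\eta\;=\;Dv+(A-I)\,\eta DU .$$
At each point we use the expression with the smaller remainder. The leading coefficient then switches between $A$ and $I$, which costs nothing, since it was only measurable to begin with.

To my knowledge, Lemma 2 and the derivation of the theorem from it are new. The other ideas are classical:

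- The gain of integrability from the constant-coefficient kernel comes from [14].
- The truncation argument is that of De Giorgi and Stampacchia [15]. We close it with a differential inequality, as Ladyzhenskaya and Ural'tseva do; see also Tilli [16].
- Localizing by a high power of a cutoff is Trudinger's device [8, Theorem 9.20].
- Negative powers of a solution were used by Moser.
- Potentials of a level set serve as barriers in Landis's work [13]. They also appear, inside integral estimates, in [5, 10, 17].

Beyond elementary real analysis, we use only three facts, each stated in Section 2: Friedrichs' mollification lemma, the Gaussian formula for $\mathcal K$, and the one-dimensional Hardy–Littlewood–Sobolev inequality.

## 2. Preliminaries

**Calculus.** By Friedrichs' lemma, the mollifications of $v\in W$ converge to $v$ in $L^2_{\rm loc}$ together with their $D$- and $T$-derivatives. So the usual chain rule for Sobolev functions holds for $D$ and $T$. Suppose also that $Tv=\operatorname{div}J+S$, with $J\in L^2_{\rm loc}$ and $S\in L^1_{\rm loc}$. If $\theta$ is bounded and $D\theta\in L^2_{\rm loc}$, then mollifying $\theta$ gives
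$$\theta\,Tv=\operatorname{div}(\theta J)+\theta S-J\cdot D\theta. \tag{2}$$

**Scaling.** Let $\delta_r=\operatorname{diag}(rI_{m_0},r^3I_{m_1},\dots,r^{2d+1}I_{m_d})$ and $M_r=r^2\delta_r^{-1}M\delta_r$. The blocks of $M_r$ are $r^{2(j+1-i)}M_{ij}$. Hence $M_r$ extends continuously to $r=0$, and
$$\mathcal M=\{\pm M_r:0\le r\le3\}$$
is a compact set of matrices satisfying (H2).

Given $z_0=(x_0,t_0)$, let
$$\Psi_r(x,t)=\big(e^{r^2tM}x_0+\delta_rx,\ t_0+r^2t\big).$$
This map has Jacobian $r^n$. If $\mathcal Lu=b\cdot Du+f$, then $u\circ\Psi_r$ solves the same equation with data
$$M_r,\qquad A\circ\Psi_r,\qquad r\,b\circ\Psi_r,\qquad r^2f\circ\Psi_r. \tag{3}$$
The $L^n$ norm of the drift is unchanged, and the $L^q$ norm of the source is multiplied by $r^{2-n/q}$.

From here to the end of Section 5, $M$ may be replaced by any $M_r$ with $0<r\le1$. Unless stated otherwise, constants depend only on $\lambda$, $q$ and the original matrix, and not on $r$.

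**The Gaussian kernel.** Let $\Pi$ be the projection onto the first $m_0$ coordinates. The solution of $\mathcal Kh=0$ with $h(\cdot,0)=\phi$ is
$$P^M_t\phi(x)=\int\Gamma_t(e^{-tM}x-y)\,\phi(y)\,dy,$$
where $\Gamma_t$ is the centred Gaussian density with covariance $2\int_0^te^{-sM}\Pi e^{-sM^{\mathsf T}}ds$. This is Kolmogorov's formula; see [12].

The covariance is nondegenerate. Indeed, a null vector is orthogonal to the range of every $M^j\Pi$. By (H2), $M^j\Pi$ maps into the blocks $0,\dots,j$ and its $j$-th component is onto, so these ranges span $\mathbb R^N$.

For $0<t\le8$, $i\in\{0,1\}$ and $1\le p_1\le p_2\le\infty$, we have
$$\|D^iP_t^{\pm M}\phi\|_{p_2}\le C\,t^{-\frac i2-\frac Q2\left(\frac1{p_1}-\frac1{p_2}\right)}\|\phi\|_{p_1}. \tag{4}$$
For $t=1$ this is Young's convolution inequality, uniformly over the compact set $\mathcal M$. The general case follows from $(P^M_{r^2}\phi)\circ\delta_r=P_1^{M_r}(\phi\circ\delta_r)$.

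**The Sobolev inequality.** Put
$$\frac1p=\frac12-\frac1n,\qquad \frac1{p'}=\frac12+\frac1n .$$

**Lemma 1.** *Let $V,DV,F\in L^2$ and $g\in L^{p'}$ have compact support in $\mathbb R^N\times(-4,4)$. If $V\ge0$ and $TV\le\operatorname{div}F+g$, then*
$$\|V\|_p\le C\big(\|DV\|_2+\|F\|_2+\|g\|_{p'}\big).$$

*Proof.* Let $0\le\phi\in C_c^\infty(\mathbb R^N\times(-4,4))$. The function
$$\psi(\cdot,t)=\int_0^\infty e^{s\operatorname{tr}M}P_s^{-M}\phi(\cdot,t+s)\,ds$$
is smooth and nonnegative, and solves the adjoint equation $\mathcal K^*\psi=\phi$. By (4), for $|t|<4$,
$$\|\psi(t)\|_p\le C\!\int_0^8\! s^{\frac2n-1}\|\phi(t+s)\|_{p'}\,ds,\qquad
\|D\psi(t)\|_2\le C\!\int_0^8\! s^{\frac1n-1}\|\phi(t+s)\|_{p'}\,ds .$$
The Hardy–Littlewood–Sobolev inequality says that convolution with $|s|^{1/p_1-1/p_2-1}$ is bounded from $L^{p_1}(\mathbb R)$ to $L^{p_2}(\mathbb R)$ when $1<p_1<p_2<\infty$. Hence $\|\psi\|_p+\|D\psi\|_2\le C\|\phi\|_{p'}$ on the slab $|t|<4$.

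Testing $\mathcal KV\le\operatorname{div}(F-DV)+g$ with $\psi$ gives
$$\int V\phi\le\int(DV-F)\cdot D\psi+\int g\psi\le C\big(\|DV\|_2+\|F\|_2+\|g\|_{p'}\big)\|\phi\|_{p'} .$$
Since $V\ge0$, the claim follows by duality. ∎

## 3. The maximum principle for products

**Lemma 2.** *Let $O\subset\mathbb R^N\times(-4,4)$ be bounded and open. There is $\varepsilon_0>0$, depending also on $|O|$, with the following property.*

*Let $U\in W(O)$ with $\mathcal LU\in L^1_{\rm loc}$, and let $0\le\eta\in C^\infty(O)$. Suppose that $G=\{\eta U>1\}$ lies in a compact subset of $O$. Suppose that, almost everywhere on $G$,*
$$\mathcal LU\le\beta|DU|+\omega^2U,\qquad \mathcal K\eta\le\omega^2\eta,\qquad \min\Big(\frac{|DU|}U,\frac{|D\eta|}\eta\Big)\le\omega, \tag{5}$$
*where $\beta,\omega\ge0$ and $\|\beta\|_{L^n(G)}+\|\omega\|_{L^{2q}(G)}\le\varepsilon_0$. Then $\eta U\le2$ almost everywhere.*

*Proof.* In this proof constants may depend on $|O|$, and $\varepsilon_0\le1$. Set $\beta=\omega=0$ outside $G$. Since $2q>n$, we have $\|\beta+\omega\|_n\le C\varepsilon_0$.

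**Step 1: the equation for $v=\eta U$.** The product rule gives $Tv=\operatorname{div}J+S$, where
$$J=\eta ADU+UD\eta,\qquad S=\eta\,\mathcal LU+U\,\mathcal K\eta-(A+I)DU\cdot D\eta .$$
The vectors $\eta DU$ and $UD\eta$ add up to $Dv$. On $G$ the shorter one has length at most $\omega v$, by (5). So the longer one has length at most $|Dv|+\omega v$. Multiplying these bounds and dividing by $v$ gives
$$|DU||D\eta|\le\omega(|Dv|+\omega v).$$
Moreover,
$$J=ADv+(I-A)UD\eta=Dv+(A-I)\eta DU,$$
so at each point of $G$ the vector $J$ is within $C\omega v$ of either $ADv$ or $Dv$. Therefore, on $G$,
$$\begin{gathered}|J|\le C(|Dv|+\omega v),\qquad J\cdot Dv\ge\frac{|Dv|^2}{2\lambda}-C\omega^2v^2,\\ S\le C(\beta+\omega)(|Dv|+\omega v).\end{gathered} \tag{6}$$

**Step 2: the energy estimate.** For $1\le k\le2$ define
$$G_k=\{v>k\},\qquad \theta=\min\big((v-k)_+,1\big),\qquad V=\int_0^{(v-k)_+}\min(s,1)\,ds,\qquad H=\omega v\mathbf 1_{G_k}.$$
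Then $V$ has compact support, and
$$DV=\theta Dv,\qquad TV=\theta\,Tv,\qquad \theta^2\le2V,\qquad v\le V+3 .$$
Lemma 1 with $F=0$ and $g=TV$ shows that $V\in L^p$. By Hölder's inequality,
$$\|H\|_2\le\|\omega V\|_2+3\|\omega\mathbf 1_{G_k}\|_2\le C\varepsilon_0\|V\|_p+3\varepsilon_0|G_k|^{\frac12-\frac1{2q}}<\infty. \tag{7}$$

We have $D\theta=\mathbf 1_{\{k<v<k+1\}}Dv$, and $v<3$ on that set. So (6) gives $-J\cdot D\theta\le C\omega H$. By (2) and (6),
$$TV\le\operatorname{div}F+g,\qquad F=\theta J,\qquad g=C(\beta+\omega)(|DV|+H). \tag{8}$$
Put $X=\|DV\|_2+\|H\|_2$. Then $\|F\|_2\le CX$ and $\|g\|_{p'}\le C\varepsilon_0X$, so Lemma 1 gives
$$\|V\|_p\le CX .$$

Now test (8) with $\rho V$, where $\rho=e^{-t\operatorname{tr}M}$. Mollification justifies this, because $V\in L^p$ and $DV,TV\in L^2$. Since $T^*\rho=0$, we have $\int\rho V\,TV=0$, and hence $\int\rho F\cdot DV\le\int\rho gV$.

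The weight $\rho$ is comparable to $1$, and $F\cdot DV\ge\frac1{2\lambda}|DV|^2-CH^2$ by (6). Thus
$$X^2\le C\|H\|_2^2+C\|g\|_{p'}\|V\|_p\le C\|H\|_2^2+C\varepsilon_0X^2 .$$
For small $\varepsilon_0$ this gives $X\le C\|H\|_2$, so $\|V\|_p\le C\|H\|_2$. Inserting (7) and absorbing once more, we obtain
$$\|V\|_p\le C\varepsilon_0|G_k|^{\frac12-\frac1{2q}}. \tag{9}$$

**Step 3: conclusion.** Let
$$y(k)=\int_k^2|G_l|\,dl=\int\big(\min(v,2)-k\big)_+ .$$
Then $y'(k)=-|G_k|$ almost everywhere. By Hölder's inequality and (9),
$$y(k)\le\int\theta\le\int_{G_k}\sqrt{2V}\le\sqrt2\,\|V\|_p^{1/2}|G_k|^{1-\frac1{2p}}\le C\sqrt{\varepsilon_0}\,|G_k|^{1+\sigma},$$
where $\sigma=\frac12\big(\frac1n-\frac1{2q}\big)>0$.

Suppose that $|G_2|>0$. Then $y>0$ on $[1,2)$, and almost everywhere there
$$-\big(y^{\sigma/(1+\sigma)}\big)'\ge C^{-1}\varepsilon_0^{-1/(2+2\sigma)} .$$
Integrating over $(1,2)$ contradicts $y(1)\le|O|$ if $\varepsilon_0$ is small. Hence $v\le2$. ∎

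## 4. First application: local boundedness

**Lemma 3.** *Let $u$ be a weak solution of* (1) *in a Euclidean ball $O$ of radius at most $1$, with $\|u\|_{L^2(O)}+\|f\|_{L^q(O)}\le1$. On each compact subset of $O$ we have $|u|\le C$, where $C$ depends also on $b$, $c$, $O$ and the subset.*

*Proof.* Translate time so that $O\subset\{|t|<4\}$. Take $\zeta\in C_c^\infty(O)$ with $0\le\zeta\le1$ and $\zeta=1$ on the subset. Fix an integer $j\ge q$, and set
$$U=\varepsilon u,\qquad \eta=\zeta^j .$$
On $G=\{\eta U>1\}$ we have $1\le\zeta^{-j}<U$. So on $G$,
$$\frac{|D\eta|^2}{\eta^2}+\frac{|\mathcal K\eta|}{\eta}\le C\zeta^{-2}\le CU^{2/q},\qquad \mathcal LU\le|b||DU|+(|c|+\varepsilon|f|)U .$$
Thus (5) holds with $\beta=|b|$ and $\omega^2=|c|+\varepsilon|f|+CU^{2/q}$. Since $\|U\|_2\le\varepsilon$,
$$|G|\le\varepsilon^2,\qquad \|\omega^2\|_{L^q(G)}\le\|c\|_{L^q(G)}+\varepsilon+C\varepsilon^{2/q}.$$
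The integrals of $|b|^n$ and $|c|^q$ are absolutely continuous, so Lemma 2 applies for a small $\varepsilon$ independent of $u$ and $f$. It gives $\zeta^ju\le2/\varepsilon$. The same argument applies to $-u$. ∎

## 5. Second application: spreading of positivity

Let
$$Z^-=\{|x|<1\}\times(-3,-2),\qquad Z=\{|x|<1\}\times(-1,1).$$

**Lemma 4.** *There are constants $R\ge2$ and $\varepsilon,\tau\in(0,1)$ with the following property. Let $O=\{|x|<R\}\times(-4,4)$, and let $0\le u\in W(O)$ solve*
$$\mathcal Lu=b\cdot Du+f,\qquad \|b\|_{L^n(O)}\le\varepsilon,\qquad \|f\|_{L^q(O)}\le\tau .$$
*If $E=\{u\ge1\}\cap Z^-$ has measure at least $\frac12|Z^-|$, then $u\ge\tau$ almost everywhere in $Z$.*

*Proof.* We fix $\varepsilon\in(0,1)$ at the end. The constants $C$, $\kappa$ and $R$ below do not depend on it.

**The smooth factor.** By approximating $\mathbf 1_E$ in $L^1$, choose $\phi\in C_c^\infty(Z^-)$ with
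$$0\le\phi\le1,\qquad \int\phi\ge\tfrac14|Z^-|,\qquad \int_{Z^-\setminus E}\phi\le\varepsilon .$$
For $t<4$, let $h(\cdot,t)=\int_0^\infty P^M_s\phi(\cdot,t-s)\,ds$. This function is smooth, solves $\mathcal Kh=\phi$, and vanishes for $t\le-3$. It has three further properties.

- We have $0\le h\le1$. Also $|Dh|\le C$, by (4) with $p_1=p_2=\infty$.
- We have $h\ge4\kappa$ on $Z$ for a constant $\kappa\in(0,1)$. Indeed, by compactness, $\Gamma_s(e^{-sM}x-y)$ has a positive lower bound for $|x|,|y|\le1$ and $1\le s\le4$, uniformly over $\mathcal M$.
- We have $h\le\kappa$ for $|x|\ge R-1$, if $R$ is a large constant. Indeed, for $s\le8$ the covariance of $\Gamma_s$ is bounded and $|e^{-sM}x|\ge|x|/C$. Chebyshev's inequality then gives $h\le C|x|^{-2}$ for large $|x|$.

Let $\chi(t)$ be smooth and nonincreasing, equal to $1$ for $t\le1$ and to $0$ for $t\ge2$. Put $\eta=\chi h/\kappa$. Then
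$$0\le\eta\le1/\kappa,\qquad |D\eta|\le C,\qquad \mathcal K\eta\le\phi/\kappa,\qquad \eta\ge4\ \text{ on }Z .$$
Also, $\eta\le1$ outside the compact set $O'=\{|x|\le R-1\}\times[-3,2]$.

**The rough factor.** Put
$$\tau=\kappa^{1/\varepsilon},\qquad U=(1+u/\tau)^{-\varepsilon}.$$
Then $0<U\le1$, and $U\le\tau^\varepsilon=\kappa$ on $E$. By the chain rule and (2),
$$\begin{aligned}\mathcal LU&=b\cdot DU-\frac{\varepsilon fU}{u+\tau}-\Big(1+\frac1\varepsilon\Big)\frac{ADU\cdot DU}{U}\\ &\le|b||DU|+\frac{\varepsilon|f|}{\tau}U-\frac{|DU|^2}{\lambda\varepsilon}.\end{aligned} \tag{10}$$
Test (10) with $\zeta^2$, where $\zeta\in C_c^\infty(O)$ is a fixed cutoff equal to $1$ on $O'$. The left side becomes $\int U\,T^*(\zeta^2)+2\int\zeta ADU\cdot D\zeta$. Since $0<U\le1$, $\|b\|_2\le C$ and $\|f\|_1\le C\tau$, we get
$$\|\zeta DU\|_2^2\le C\varepsilon\big(1+\|\zeta DU\|_2\big).$$
Hence
$$\int_{O'}|DU|^2\le C\varepsilon. \tag{11}$$

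**The product.** On $G=\{\eta U>1\}$ we have $\eta>1$ and $U>\kappa$. Therefore $G\subset O'\setminus E$, and on $G$
$$\mu:=\min\Big(\frac{|DU|}U,\frac{|D\eta|}\eta\Big)\le C\min(|DU|,1).$$
In particular $\mu^{2q}\le C|DU|^2$. Conditions (5) hold with
$$\beta=|b|,\qquad \omega^2=\mu^2+\frac{\varepsilon|f|}\tau+\frac\phi\kappa .$$
By (11), the bound on $f$ and the choice of $\phi$, we have $\int_G\omega^{2q}\le C\varepsilon$.

Fix $\varepsilon$ so small that Lemma 2 applies. Then $\eta U\le2$, so $U\le\frac12$ on $Z$. This means that $1+u/\tau\ge2^{1/\varepsilon}\ge2$ on $Z$. ∎

## 6. Proof of the theorem

By linearity, assume $\|u\|_{L^2(\Omega'')}+\|f\|_{L^q(\Omega'')}\le1$. Constants $C$ may now depend on everything listed in the theorem. Let $R,\varepsilon,\tau,O$ be as in Lemma 4.

Choose an open set $\Omega_1$ with $\Omega'\Subset\Omega_1\Subset\Omega''$. By Lemma 3 and a finite covering, $|u|\le C$ on $\Omega_1$. Hence $f_1=cu+f$ satisfies $\|f_1\|_{L^q(\Omega_1)}\le C$, and $\mathcal Lu=b\cdot Du+f_1$.

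For $z_0\in\overline{\Omega'}$ let
$$Z_r=\Psi_r(Z)=\big\{|t-t_0|<r^2,\ \ |\delta_r^{-1}(x-e^{(t-t_0)M}x_0)|<1\big\}.$$
These sets increase with $r$, and $\Psi_r(O)\subset Z_{Rr}$. Choose $r_0\le1$, independent of $z_0$, such that $Z_{r_0}\subset\Omega_1$ and $\|b\|_{L^n(Z_{r_0})}\le\varepsilon$. Below, $\sup$, $\inf$ and $\operatorname{osc}$ are essential.

Let $r\le r_0/R$ and $\ell=\frac12\operatorname{osc}_{Z_{Rr}}u$. Suppose first that $\tau\ell>r^{2-n/q}\|f_1\|_{L^q(\Omega_1)}$. The two functions
$$\frac{u\circ\Psi_r-\inf_{Z_{Rr}}u}{\ell},\qquad \frac{\sup_{Z_{Rr}}u-u\circ\Psi_r}{\ell}$$
are nonnegative on $O$ and add up to $2$. So one of them is at least $1$ on at least half of $Z^-$. By (3), it satisfies the hypotheses of Lemma 4, and is therefore at least $\tau$ on $Z$. This gives $\operatorname{osc}_{Z_r}u\le(2-\tau)\ell$.

In the opposite case, $\operatorname{osc}_{Z_r}u\le2\ell\le Cr^{2-n/q}$. So in both cases
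$$\operatorname{osc}_{Z_r}u\le\Big(1-\frac\tau2\Big)\operatorname{osc}_{Z_{Rr}}u+Cr^{2-n/q}.$$
Fix $0<\alpha_0<\min(1,2-n/q)$ with $(1-\tau/2)R^{\alpha_0}<1$. Induction along the radii $r_0R^{-i}$ gives
$$\operatorname{osc}_{Z_r}u\le Cr^{\alpha_0}\qquad(0<r\le r_0).$$
This is Hölder continuity in the intrinsic geometry of the equation.

Finally, $Z_r$ contains the Euclidean ball of radius $r^{2d+2}/C$ about $z_0$. So the averages of $u$ over shrinking balls converge at every point of $\Omega'$. Their limit is a representative of $u$ with $\|u\|_{C^\alpha(\Omega')}\le C$, where $\alpha=\alpha_0/(2d+2)$. This exponent depends only on $\lambda$, $q$ and $M$. ∎
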